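\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}

\title{Lossless Online Rounding for Matching under General Arrivals\\(at Constant Capacity)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When all vertices of a graph arrive online, the optimal competitive ratio for fractional matching is $\Gamma^*\approx 0.5261$ (Wang and Wong, ICALP'15; Tang, 2026). Whether integral algorithms can do equally well is one of the questions behind the study of lossless online rounding (Buchbinder, Naor and Wajc, SODA'23). Discretizing the fractional algorithm helps when vertices have large capacities, but its error vanishes only as the capacities tend to infinity.

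We show that the gap closes completely at a constant capacity. We give a randomized integral algorithm that is exactly $\Gamma^*$-competitive on bipartite graphs with capacities at least $16$, and on general graphs with capacities at least $47$. This determines the optimal competitive ratio for every such capacity. The algorithm gives each unit of capacity a random price, and each arriving vertex one acceptance parameter that is calibrated in expectation. The case of unit capacities remains open.
\end{abstract}

\section{Introduction}

In many markets neither side is known in advance. Buy and sell orders, advertising campaigns and blocks of inventory, shipments and carriers all appear over time. The \emph{general vertex arrival} model of Wang and Wong~\cite{WW15} captures this. An arriving vertex may be matched at once to an earlier neighbor, or it may wait to be chosen by a later one. The bipartite case is known as \emph{two-sided} online matching.

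For fractional algorithms the model is now understood. Wang and Wong gave an algorithm with competitive ratio $\Gamma^*\approx 0.5261$, and Tang~\cite{Tang26} proved that this is optimal, even on bipartite graphs. Integral algorithms lag far behind. Gamlath et al.~\cite{GKMSW19} beat the greedy ratio of $1/2$, but only by a very small constant.

Buchbinder, Naor and Wajc~\cite{BNW23} list this gap among their reasons for studying \emph{lossless online rounding}. An arbitrary fractional matching cannot be rounded online without loss~\cite{DJK13}. They therefore propose to look for structured fractional algorithms that can be.

\subsection{A Question of Exactness}

Vertex capacities interpolate between the integral and the fractional problem. If every vertex has capacity $b$, an integral algorithm is a fractional one whose values are multiples of $1/b$. For one-sided arrivals, the effect of this restriction is known. Deterministic algorithms achieve $1-(1+1/b)^{-b}$ and no more, so they never reach the fractional optimum of $1-1/e$~\cite{KP00}. The randomized \textsc{ranking} algorithm does reach it~\cite{KVV90}. For general arrivals, to our knowledge, no algorithm was known to reach the fractional optimum at any finite capacity.

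\begin{quote}\centering
\emph{Can integral algorithms attain the optimal fractional ratio under general arrivals?}
\end{quote}

\subsection{Our Contributions}

We answer this question affirmatively for all capacities above an absolute constant.

\medskip\noindent\textbf{A family of roundable algorithms.}
We describe a fractional algorithm by the price $p(r)$ that a vertex charges for the point $r\in(0,1]$ of its capacity.

\begin{Def}\label{def:curve}
A \emph{price curve} with \emph{allowance} $\sigma\in(0,1)$ is a function $p:(0,1]\to[0,1]$ that is zero on $(0,\sigma]$ and strictly increasing on $(\sigma,1]$. Let
\[
g(x):=\int_0^x p(r)\,dr,\qquad h(q):=\int_0^1 p(r)\,\one[p(r)<q]\,dr .
\]
The curve is \emph{$\Gamma$-balanced} if for every $q\in[0,1]$ there is an $x\in[0,1]$ with
\begin{equation}\label{eq:balanced}
x(1-q)\ \ge\ \max\{\,g(x),\ \Gamma-h(q)\,\}.
\end{equation}
\end{Def}

Condition~\eqref{eq:balanced} expresses the usual primal-dual argument for fractional algorithms. Suppose the neighbors of an arriving vertex have sold everything priced below $q$, so that each has earned $h(q)$. The arriving vertex spends a fraction $x$ of its capacity buying at price $q$, and gains $x(1-q)$. This gain must cover the rest of each edge's dual constraint, $\Gamma-h(q)$. It must also cover the revenue $g(x)$ that the vertex can no longer collect as a seller.

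\medskip\noindent\textbf{Lossless online rounding.}
Our main technical result turns every balanced curve into an integral algorithm with the same ratio. Below, $\M$ is the output matching and $\LP$ is the offline fractional optimum.

\begin{thm}[Lossless Rounding]\label{thm:rounding}
Let $p$ be a $\Gamma$-balanced price curve with allowance $\sigma$. There are randomized integral online algorithms with $\E|\M|\ge\Gamma\cdot\LP$
\begin{enumerate}
\item[(a)] on all bipartite graphs whose capacities are at least $1/\sigma$, and
\item[(b)] on all graphs whose capacities are at least $3/\sigma$.
\end{enumerate}
\end{thm}

The rounding preserves the competitive ratio. It does not preserve individual edge values. Capacities may differ between vertices, and the algorithm of part~(a) need not know the bipartition.

\subsubsection{Applications}

In Section~\ref{sec:curve} we write the algorithm of Wang and Wong as a $\Gamma^*$-balanced curve with allowance $\sigma>0.064$. Together with Tang's impossibility result, this gives the following.

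\begin{thm}\label{thm:main}
For every $b\ge16$, the optimal competitive ratio of randomized integral algorithms for two-sided online bipartite matching with capacities at least $b$ is exactly $\Gamma^*$. For every $b\ge47$, the same holds for general graphs. Both statements remain true if all capacities equal $b$.
\end{thm}

The algorithms use one expectation-dependent parameter per vertex. Estimating these parameters by sampling gives ratio $\Gamma^*-\eps$ in time polynomial in the total capacity and $1/\eps$.

\subsection{Overview of our Techniques}

\noindent\textbf{Random prices.}
We split each vertex into unit copies and give each copy a random price from the curve. An arriving copy buys the cheapest waiting copy among its neighbors, if it accepts that price. Preferences are fixed once the prices are drawn, so the monotonicity that underlies the analysis of \textsc{ranking} is available. As a result, a waiting vertex earns at least $\E[h(T)]$, where $T$ is the market-clearing price at the arrival of any later neighbor.

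\medskip\noindent\textbf{Calibrated acceptance.}
The arriving vertex must meet both requirements in~\eqref{eq:balanced}. Balancing them separately in each execution would let one cheap offer raise its willingness to accept other offers, and preferences would no longer be fixed. We balance them only in expectation. A copy of price $P$ accepts an offer $Q$ when $Q+\mu P\le1$, where $\mu$ is a Lagrange multiplier that depends on the graph but not on the prices. The fractional algorithm's allocation $x$ then appears only in the analysis.

\medskip\noindent\textbf{Why nothing is lost.}
Let $D$ be the number of arriving copies that accept a given price, and let $s$ be the number of offers at or below that price. Rounding makes $D$ random. This hurts, because the market clears at a low price precisely when demand happens to be small. However, buyers also gain from offers cheaper than the clearing price, which~\eqref{eq:balanced} ignores. The second effect covers the first whenever
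\begin{equation}\label{eq:key}
\E[\min\{D,s\}]\ \ge\ \E[D]\cdot\Pr[D\le s].
\end{equation}
We draw the prices by stratified sampling, so $D$ takes one of two consecutive values. Inequality~\eqref{eq:key} then holds as soon as $\E[D]\ge1$, which the allowance guarantees for capacities of at least $1/\sigma$.

\subsection{Extension to Unit Capacities}

The strongest form of the question asks for ratio $\Gamma^*$ with unit capacities, and we fall short of it. With one copy per vertex, $D$ is a Bernoulli variable, and~\eqref{eq:key} fails at $s=0$ whenever $0<\E[D]<1$. Our results give no new bound for unit capacities. For some capacities below $16$, other curves give ratios close to $\Gamma^*$ (Remark~\ref{rem:small}).

\subsection{Related Work}

\noindent\textbf{Online Matching.}
Our curve is a reparametrization of the function found by Wang and Wong~\cite{WW15}; Tang and Zhang~\cite{TZ24} give a price-based treatment of the same ratio. The analysis of waiting vertices follows the randomized primal-dual method of Devanur, Jain and Kleinberg~\cite{DJK13}, in the price language of Eden et al.~\cite{EFFS21}. The monotonicity lemma goes back to~\cite{KVV90}, and Huang et al.~\cite{HKTWZZ20} use a version in which both sides are online. Comparing an offer with the arriving vertex's own price comes from the eager water-filling algorithm of Huang et al.~\cite{HTWZ20}. What we add is the calibrated multiplier and the use of~\eqref{eq:key}, which together remove the rounding error.

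\medskip\noindent\textbf{Online Rounding.}
Buchbinder, Naor and Wajc~\cite{BNW23} round a family of two-choice algorithms for one-sided arrivals while preserving every edge value. Schemes for arbitrary fractional matchings must lose a constant factor; see~\cite{NSW25,HLRV26}.

\medskip\noindent\textbf{Fractional versus Integral Ratios.}
Whether the two ratios agree depends on the model. They agree for reusable resources with a common duration~\cite{Cheng26}. They differ for edge arrivals in graphs of maximum degree three~\cite{PS26}, and budgeted allocation with general bids has a ratio below the small-bids value of $1-1/e$~\cite{PZ26}. For edge-weighted matching with free disposal the question is open; see~\cite{FH26} for recent progress.

\section{Preliminaries}

The vertices of a graph $G=(V,E)$ arrive one by one. The graph, the capacities and the order are fixed independently of the algorithm's randomness. Vertex $v$ reveals its integer capacity $b_v$ and its edges to earlier vertices. The algorithm then irrevocably assigns a nonnegative integer to each of these edges, keeping the total at every vertex within its capacity. An edge may be used more than once. Equivalently, $v$ arrives as $b_v$ identical copies, and the algorithm builds a matching $\M$ on the copies.

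The benchmark $\LP$ is the common value of the following programs, and is at least the integral optimum:
\[
\max\Big\{\sum_e x_e \;:\; \sum_{e\ni v}x_e\le b_v\ \ \forall v,\ \ x\ge0\Big\}
=\min\Big\{\sum_v b_vy_v \;:\; y_u+y_v\ge1\ \ \forall uv\in E,\ \ y\ge0\Big\}.
\]
We use weak duality in the following form.

\begin{obs}\label{obs:duality}
If $y\ge0$ and $y_u+y_v\ge\Gamma$ for all $uv\in E$, then $\sum_v b_vy_v\ge\Gamma\cdot\LP$.
\end{obs}

The constant $\Gamma^*$ of Wang and Wong is defined in Section~\ref{sec:curve}. The next theorem is needed only to show that our algorithms are optimal.

\begin{thm}[Tang~\cite{Tang26}]\label{thm:tang}
No fractional algorithm for two-sided online bipartite matching with unit capacities has competitive ratio greater than $\Gamma^*$.
\end{thm}

\noindent\textbf{Monotonicity.}
Consider items that arrive in sequence, each belonging to side $L$ or side $R$. Each item has a fixed ordered list of acceptable earlier items from the other side, and is either \emph{patient} or not. On arrival it is matched to the first waiting item on its list, which stops waiting. If there is no such item, it waits if it is patient and leaves otherwise. At a given point of the sequence, let $W$ be the set of waiting items. Let $W^{-c}$ be the same set in the run from which item $c$ is deleted.

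\begin{lem}\label{lem:monotone}
If $c\in L$, then at every point $W^{-c}\cap L\subseteq W\cap L$ and $W\cap R\subseteq W^{-c}\cap R$.
\end{lem}

\begin{proof}
The runs agree until $c$ arrives. Then $c$ waits, removes an item of $R$, or leaves, and both inclusions hold.

Suppose they hold before a later item $w\in R$ arrives. If the full run matches $w$ to an item of $W^{-c}$, that item is also $w$'s first choice in the run without $c$, and both runs remove it. Otherwise the full run removes nothing that belongs to $W^{-c}$. In both cases the first inclusion persists. If $w$ waits in the full run, then it is patient and has no acceptable item in $W\cap L$. It therefore has none in $W^{-c}\cap L$, and waits in the run without $c$ as well. So the second inclusion persists. For $w\in L$, exchange the two sides and the two runs.
\end{proof}

\section{Lossless Online Rounding: The Bipartite Case}\label{sec:bipartite}

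In this section we prove Theorem~\ref{thm:rounding}(a). Fix a $\Gamma$-balanced curve $p$ with allowance $\sigma$, and a bipartite graph with $\sigma b_v\ge1$ for all $v$.

\subsection{The Algorithm}

Each vertex $v$ has copies $1,\dots,b_v$ and a multiplier $\mu_v\in[0,1)$, which we specify below.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textbf{Algorithm 1: Calibrated Ranking.} On the arrival of vertex $v$:
\begin{enumerate}
\item For $j=1,\dots,b_v$, independently draw a \emph{rank} $r_j$ uniformly from $\big(\frac{j-1}{b_v},\frac{j}{b_v}\big]$. Copy $j$ has \emph{price} $P_j:=p(r_j)$.
\item For $j=1,\dots,b_v$ in this order:
\begin{itemize}
\item Find the cheapest waiting copy of a neighbor of $v$, breaking ties by a fixed order. If it exists and its price $Q$ satisfies $Q+\mu_vP_j\le1$, match it to copy $j$.
\item Otherwise, copy $j$ waits if $P_j>0$, and is discarded if $P_j=0$.
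\end{itemize}
\end{enumerate}
\end{minipage}}
\medskip

Let $Q_1\le Q_2\le\cdots$ be the prices of the waiting copies of $v$'s neighbors just before $v$ arrives, with $Q_j=\infty$ if there are fewer than $j$ of them. We call these the \emph{offers} to $v$. Since $P_1\le P_2\le\cdots$, the quantity $Q_j+\mu_vP_j$ is nondecreasing in $j$. This gives a simple description of the step.

\begin{obs}\label{obs:step}
Copy $j$ of $v$ is matched on arrival if and only if $Q_j+\mu_vP_j\le1$. In that case its partner has price $Q_j$.
\end{obs}

We define the multipliers in order of arrival. Suppose the earlier ones have been fixed as deterministic functions of the input so far. Then the offers to $v$ are independent of the prices of $v$'s copies. Define the \emph{surplus} of $v$ under a multiplier $\mu$ by
\[
s_v(\mu):=\frac1{b_v}\,\E\Big[\sum_{j\,:\,Q_j+\mu P_j\le1}(1-Q_j-P_j)\Big],
\]
where the expectation is over all ranks drawn up to and including $v$. We take $\mu_v$ to be the least $\mu\ge0$ with $s_v(\mu)\ge0$, and write $s_v:=s_v(\mu_v)$. This choice depends only on the input revealed so far.

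\begin{lem}\label{lem:calibrate}
The multiplier $\mu_v$ is well defined, and
\[
\mu_v\le\frac{b_v}{b_v+1},\qquad s_v\ge0,\qquad \mu_vs_v=0 .
\]
\end{lem}

\begin{proof}
Waiting copies have positive prices, and $p$ is strictly increasing where it is positive. Hence $Q_j$ has no finite atoms. As $Q_j$ is independent of $P_j$, we have $\Pr[Q_j+\mu P_j=1]=0$ for every $\mu$. By bounded convergence, $s_v(\cdot)$ is continuous.

Let $\bar\mu=b_v/(b_v+1)$. We claim that the sum defining $s_v(\bar\mu)$ is always nonnegative. If the sum is nonempty, it contains $j=1$. Since $1/b_v\le\sigma$, we have $P_1=0$, so this term equals $1-Q_1\ge0$. Every other term has $P_j\le(1-Q_j)/\bar\mu$, and so
\[
1-Q_j-P_j\ \ge\ -\frac{1-Q_j}{b_v}\ \ge\ -\frac{1-Q_1}{b_v}.
\]
There are fewer than $b_v$ such terms, which proves the claim.

Thus the least $\mu$ with $s_v(\mu)\ge0$ exists and is at most $\bar\mu$. If it is positive, continuity gives $s_v=0$.
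\end{proof}

\subsection{Analysis of the Competitive Ratio}

Define
\[
a_v:=\frac1{b_v}\,\E\big[\text{total price of the copies of $v$ that are eventually matched}\big],\qquad y_v:=a_v+s_v\ \ge\ 0 .
\]
A matched pair of copies with prices $Q$ and $P$ contributes $Q$ and $P$ to the totals of its two vertices, and $1-Q-P$ to the surplus of the later one. Therefore
\begin{equation}\label{eq:accounting}
\sum_v b_vy_v=\E|\M| .
\end{equation}

Fix an edge $uv$, where $u$ arrives before $v$. We show that $y_u+y_v\ge\Gamma$. Write $\mu=\mu_v$, and let $P_j$ and $Q_j$ refer to $v$. For $q\in[0,1]$, define \emph{demand} and \emph{supply} by
\[
D(q):=|\{j: q+\mu P_j\le1\}|,\qquad S(q):=|\{j:Q_j\le q\}| .
\]
These are independent. Demand is nonincreasing in $q$, and supply is nondecreasing. The \emph{clearing price} is
\[
T:=\inf\big(\{q\in[0,1]:D(q)\le S(q)\}\cup\{1\}\big),
\]
so that for every $q\in[0,1]$,
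\begin{equation}\label{eq:T}
\Pr[T<q]\ \le\ \Pr[D(q)\le S(q)]\ \le\ \Pr[T\le q].
\end{equation}
Finally, the set $\{r\in(0,1]: q+\mu p(r)\le1\}$ is an interval that starts at $0$ and contains $(0,\sigma]$. Let $t(q)\ge\sigma$ be its length.

We begin with the property of the demand that makes the rounding lossless.

\begin{lem}\label{lem:demand}
For every $q\in[0,1]$ we have $\E[D(q)]=b_v\,t(q)$, and $D(q)$ satisfies~\eqref{eq:key} for every integer $s\ge0$.
\end{lem}

\begin{proof}
Write $D=D(q)$ and $d=b_v\,t(q)$, so $d\ge\sigma b_v\ge1$. The variable $D$ counts the ranks in an initial interval of length $t(q)$. By stratification, $\E[D]=d$, and almost surely $D\in\{k,k+1\}$ with $k=\lfloor d\rfloor$. Since $\min\{D,s\}=D-(D-s)^+$, inequality~\eqref{eq:key} is equivalent to
\begin{equation}\label{eq:tail}
\E[(D-s)^+]\ \le\ d\cdot\Pr[D>s].
\end{equation}
If $s<k$, the right side equals $d$ and the left side equals $d-s$. If $s\ge k$, then $(D-s)^+\le\one[D>s]$, and~\eqref{eq:tail} follows from $d\ge1$.
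\end{proof}

Next we bound the dual value of the arriving vertex.

\begin{lem}\label{lem:buyer}
$y_v\ge\Gamma-\E[h(T)]$.
\end{lem}

\begin{proof}
Let $J$ be the set of copies of $v$ that are matched on arrival, and put
\[
\gamma:=\frac1{b_v}\E\Big[\sum_{j\in J}(1-Q_j)\Big],\qquad \eta:=\frac1{b_v}\E\Big[\sum_{j\in J}P_j\Big].
\]
Then $s_v=\gamma-\eta$ and $a_v\ge\eta$, so $y_v\ge\gamma$.

By Observation~\ref{obs:step},
\[
\sum_{j\in J}(1-Q_j-\mu P_j)=\sum_j\int_0^1\one[Q_j\le q\le1-\mu P_j]\,dq=\int_0^1\min\{D(q),S(q)\}\,dq .
\]
The last equality holds because the indicator equals one exactly when $j\le S(q)$ and $j\le D(q)$. We take expectations, condition on $S(q)$, and apply Lemma~\ref{lem:demand} and~\eqref{eq:T}:
\[
\gamma-\mu\eta\ \ge\ \int_0^1t(q)\Pr[D(q)\le S(q)]\,dq\ \ge\ \E\Big[\int_T^1t(q)\,dq\Big]
=\E\Big[\int_0^1\big(1-T-\mu p(r)\big)^+dr\Big].
\]
For each value of $T$, let $x$ be given by~\eqref{eq:balanced} with $q=T$. Restricting the last integral to $(0,x]$ shows that it is at least
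\[
x(1-T)-\mu g(x)\ \ge\ (1-\mu)\,x(1-T)\ \ge\ (1-\mu)\big(\Gamma-h(T)\big).
\]
Since $\gamma-\mu\eta=(1-\mu)\gamma+\mu s_v$, we have proved
\begin{equation}\label{eq:lagrange}
(1-\mu)\gamma+\mu s_v\ \ge\ (1-\mu)\big(\Gamma-\E[h(T)]\big).
\end{equation}
By Lemma~\ref{lem:calibrate}, $\mu s_v=0$ and $\mu<1$. Hence $y_v\ge\gamma\ge\Gamma-\E[h(T)]$.
\end{proof}

It remains to bound the dual value of the earlier endpoint.

\begin{lem}\label{lem:seller}
$a_u\ge\E[h(T)]$.
\end{lem}

\begin{proof}
Fix a copy $c$ of $u$. Consider the run in which $c$ is deleted, while all multipliers and all other ranks stay the same. Let $S^{-c}(q)$ be the supply that $v$ sees in this run.

Once the ranks are fixed, Algorithm~1 is a process of the kind in Lemma~\ref{lem:monotone}: the items are the copies, and the patient ones are those of positive price. All neighbors of $v$ lie on the same side as $u$. Hence, for every outcome of the ranks,
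\begin{equation}\label{eq:supply}
S^{-c}(q)\le S(q)\qquad\text{for all }q.
\end{equation}

Now suppose that $c$ has rank $r$, with $q:=p(r)>0$, and that $c$ is never matched. Then $c$ waits throughout, and deleting it changes no other decision. Each of the $D(q)$ copies of $v$ that accept the price $q$ could have taken $c$. So each of them was matched to a different waiting copy, other than $c$, of price at most $q$. It follows that $D(q)\le S^{-c}(q)$.

For fixed $q$, neither $D(q)$ nor $S^{-c}(q)$ depends on the rank of $c$. By~\eqref{eq:supply} and~\eqref{eq:T},
\[
\Pr[c\text{ is never matched}\mid c\text{ has rank }r]\ \le\ \Pr[D(q)\le S^{-c}(q)]\ \le\ \Pr[D(q)\le S(q)]\ \le\ \Pr[T\le p(r)] .
\]
The last three probabilities are unconditional.

Each copy's rank has density $b_u$ on its own interval, and these intervals cover the set where $p$ is positive. Summing over the copies of $u$ gives
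\[
a_u\ \ge\ \int_0^1p(r)\Pr[T>p(r)]\,dr=\E[h(T)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}(a)]
Since $y_u\ge a_u$, Lemmas~\ref{lem:buyer} and~\ref{lem:seller} give $y_u+y_v\ge\Gamma$ for every edge. Observation~\ref{obs:duality} and~\eqref{eq:accounting} then give $\E|\M|\ge\Gamma\cdot\LP$.
\end{proof}

\subsection{Extensions and Refinements}

\noindent\textbf{General Graphs.}
Bipartiteness was used only in~\eqref{eq:supply}. For a general graph we run the algorithm on the bipartite double cover, giving half of each vertex's capacity to each side. Odd capacities need care, since even one wasted copy per vertex would spoil the exact ratio. Appendix~\ref{app:general} handles them and proves Theorem~\ref{thm:rounding}(b).

\medskip\noindent\textbf{An Efficient Implementation.}
Algorithm~1 is simple to run once the multipliers are known. Appendix~\ref{app:efficient} shows that it suffices to estimate them by simulation.

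\section{An Optimal Roundable Price Curve}\label{sec:curve}

In this section we construct balanced curves from the functions of Wang and Wong~\cite{WW15}, and verify all the properties we need. For $\kappa>1$, let $A=(\kappa+1)/2$ and $B=(\kappa-1)/2$, so that $A-B=1$ and $A+B=\kappa$. Define
\[
f(\theta):=(A-\theta)^{A/\kappa}(B+\theta)^{B/\kappa}\quad\text{for }\theta\in[0,1],\qquad \Gamma_\kappa:=\frac1{1+f(0)},\qquad \sigma_\kappa:=\frac{f(1)}{1+f(0)} .
\]
The Wang--Wong constant is $\Gamma^*:=\max_{\kappa>1}\Gamma_\kappa$.

\begin{lem}\label{lem:curve}
For every $\kappa>1$ there is a $\Gamma_\kappa$-balanced price curve with allowance $\sigma_\kappa$.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma_\kappa$. Since $f(1-\theta)=(B+\theta)^{A/\kappa}(A-\theta)^{B/\kappa}$, we have
\begin{equation}\label{eq:f}
f(\theta)f(1-\theta)=(A-\theta)(B+\theta)=AB+\theta(1-\theta),\qquad f'(\theta)=-\frac{\theta}{f(1-\theta)} .
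\end{equation}
The second identity follows from the first and from $f'(\theta)/f(\theta)=-\theta/\big((A-\theta)(B+\theta)\big)$. Put
\[
\rho(\theta):=\Gamma\big(\theta+f(1-\theta)\big),\qquad \pi(\theta):=\frac{f(\theta)}{f(\theta)+1-\theta}.
\]
By~\eqref{eq:f},
\[
\rho'(\theta)=\Gamma\Big(1+\frac{1-\theta}{f(\theta)}\Big)=\frac{\Gamma}{\pi(\theta)}>0,
\qquad
\Big(\frac1{\pi}\Big)'(\theta)=-\frac{AB}{f(\theta)^2f(1-\theta)}<0 .
\]
So $\rho$ increases strictly from $\sigma_\kappa$ to $1$, and $\pi$ increases strictly from $1-\Gamma$ to $1$. Define $p=0$ on $(0,\sigma_\kappa]$, and $p(\rho(\theta))=\pi(\theta)$ for $\theta\in(0,1]$. This is a price curve. Since $\pi\rho'=\Gamma$,
\[
g(\rho(\theta))=h(\pi(\theta))=\Gamma\theta\qquad\text{for all }\theta\in[0,1].
\]

We now check~\eqref{eq:balanced}. If $q=\pi(\theta)$, take $x=\rho(1-\theta)=\Gamma(1-\theta+f(\theta))$. Then
\[
x(1-q)=\Gamma(1-\theta)=g(x)=\Gamma-h(q).
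\]
If $q<1-\Gamma$, take $x=1$. Then $x(1-q)>\Gamma=g(1)$ and $h(q)=0$.
\end{proof}

The key fact for rounding is that the best curve in this family has an allowance bounded away from zero.

\begin{lem}\label{lem:numbers}
The value $\kappa^*$ that maximizes $\Gamma_\kappa$ satisfies $\sigma_{\kappa^*}>0.064$.
\end{lem}

\begin{proof}
We have $\ln f(0)=(A\ln A+B\ln B)/\kappa$. Its derivative in $\kappa$ is $\big(\kappa-\frac12\ln(A/B)\big)/\kappa^2$. The numerator is increasing in $\kappa$. It is negative at $\kappa=1.199$, where $\ln(A/B)>2.402$, and positive at $\kappa=1.2$, where $\ln(A/B)=\ln11<2.398$. So $\kappa^*\in(1.199,1.2)$, and $\ln(A/B)=2\kappa$ at $\kappa^*$.

Let $w=\sqrt{AB}=\frac12\sqrt{\kappa^2-1}$. For every $\kappa$ we have $f(0)=w(A/B)^{1/(2\kappa)}$ and $f(1)=w(A/B)^{-1/(2\kappa)}$. At $\kappa^*$ these become $f(0)=ew$ and $f(1)=w/e$, so
\[
\Gamma^*=\frac1{1+ew}\approx0.5261,\qquad \sigma_{\kappa^*}=\frac{w}{e(1+ew)} .
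\]
The last expression increases with $w$. Since $\kappa^*>1.199$, we have $w>0.3307$, and hence $\sigma_{\kappa^*}>0.064$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $1/0.064<16$ and $3/0.064<47$. So Theorem~\ref{thm:rounding}, with Lemmas~\ref{lem:curve} and~\ref{lem:numbers}, gives the two $\Gamma^*$-competitive algorithms.

Conversely, suppose a randomized algorithm is $\Gamma$-competitive on bipartite graphs in which every capacity equals $b$. Assign to each edge its expected number of uses, divided by $b$. This is an online fractional algorithm for unit capacities. In a bipartite graph, the optimum at capacity $b$ is $b$ times the optimum at capacity one. The fractional algorithm is therefore $\Gamma$-competitive, and Theorem~\ref{thm:tang} gives $\Gamma\le\Gamma^*$.
\end{proof}

\begin{remark}\label{rem:small}
Other values of $\kappa$ trade ratio for allowance. For $\kappa=1.25$ we get $\sigma_\kappa>1/13$ and $\Gamma_\kappa>0.525$. For $\kappa=1.38$ we get $\sigma_\kappa>1/8$ and $\Gamma_\kappa>0.519$. These ratios are thus achievable on bipartite graphs with capacities at least $13$ and $8$, respectively.
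\end{remark}

\section{Conclusion and Open Questions}

We have shown that integrality costs nothing in online matching with general vertex arrivals, once capacities exceed an absolute constant. The threshold comes from a feature of the optimal fractional algorithm: it values the first $6.4\%$ of each vertex's capacity at zero. When this part contains a whole copy, every arrival demands at least one unit at every price, and the gains from cheap offers pay for the randomness of rounding.

The main open question is whether $\Gamma^*$ is attainable with unit capacities. Theorem~\ref{thm:main} restricts how a negative answer could be proved, since any hardness construction must fail once each vertex is replaced by constantly many copies. It would also be interesting to know whether a calibrated multiplier gives exact results for edge-weighted matching with free disposal, where a vertex may be matched repeatedly and Lemma~\ref{lem:monotone} does not apply directly.

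\appendix

\section{Rounding in General Graphs}\label{app:general}

In this section we prove Theorem~\ref{thm:rounding}(b). Assume that $\sigma b_v\ge3$ for all $v$.

\medskip\noindent\textbf{The Algorithm.}
The bipartite double cover of $G$ has vertices $v^L,v^R$ for each $v\in V$, and edges $u^Lv^R$ and $u^Rv^L$ for each $uv\in E$. When $v$ arrives, we process $v^L$ and then $v^R$. Both halves have nominal capacity $\beta_v:=b_v/2$. The $b_v$ copies of $v$ are divided between them as follows.

If $b_v$ is even, each half gets $\beta_v$ copies, with ranks drawn as in Algorithm~1. If $b_v=2n+1$, each half gets $n$ \emph{regular} copies, and regular copy $j$ has an independent uniform rank in
\[
\Big(\frac{j-1/2}{\beta_v},\ \frac{j+1/2}{\beta_v}\Big],\qquad j=1,\dots,n .
\]
The remaining \emph{spare} copy has price zero. An independent fair coin assigns it to one of the halves, where it is processed first.

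Copies are matched, kept waiting or discarded as in Algorithm~1. The multipliers, the surpluses, and the values $a,y,\gamma,\eta$ are defined for each half as in Section~\ref{sec:bipartite}, with the normalizing factor $1/\beta_v$ in place of $1/b_v$. Every vertex of $G$ has exactly $b_v$ copies, so the output is feasible in $G$.

\medskip\noindent\textbf{Analysis.}
We check each place where Section~\ref{sec:bipartite} used the distribution of the copies.

\emph{Independence.} Processing $v^L$ removes only copies on the right, and adds only copies that are not adjacent to $v^R$. So the offers to either half are determined before $v$ arrives. They are independent of $v$'s ranks and coin.

\emph{Lemma~\ref{lem:calibrate}.} Since $3/(2\beta_v)\le\sigma$, the first copy of each half always has price zero. Each half has at most $b_v$ copies. The proof therefore applies with the same $\bar\mu=b_v/(b_v+1)$.

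\emph{Lemma~\ref{lem:demand}.} For even $b_v$ the proof is unchanged, with $d=\beta_v\,t(q)$. For odd $b_v$, the demand is $D=I+D_0$. Here $I$ is the fair bit indicating the spare copy, and $D_0$ counts regular copies. The variable $D_0$ is independent of $I$, takes two consecutive values, and has mean $\beta_v\,t(q)-\frac12\ge1$. Write this mean as $k+\alpha$, with an integer $k\ge1$ and $\alpha\in[0,1)$. Then $d:=\E[D]=\beta_v\,t(q)\ge\frac32$, and $D\in\{k,k+1,k+2\}$. For $s<k$ and for $s\ge k+1$, inequality~\eqref{eq:tail} holds for the same reasons as before. For $s=k$,
\[
\E[(D-k)^+]=\alpha+\frac12\ \le\ \frac32\cdot\frac{1+\alpha}2\ \le\ d\cdot\Pr[D>k].
\]

\emph{Lemma~\ref{lem:buyer}.} Its proof uses only the three facts above.

\emph{Lemma~\ref{lem:seller}.} Once the coins and ranks are fixed, Lemma~\ref{lem:monotone} applies to the double cover. Each regular copy of a half of $u$ has a rank of density $\beta_u$, independent of everything else. Their intervals cover $(\sigma,1]$, where $p$ is positive. Summing over the regular copies gives the same bound as before.

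\medskip
We conclude that $y_{u^L}+y_{v^R}\ge\Gamma$ and $y_{u^R}+y_{v^L}\ge\Gamma$ for every $uv\in E$. Put $y_v:=(y_{v^L}+y_{v^R})/2$. Then $y_u+y_v\ge\Gamma$ on every edge of $G$, and
\[
\sum_vb_vy_v=\sum_v\beta_v\,(y_{v^L}+y_{v^R})=\E|\M| .
\]
Observation~\ref{obs:duality} completes the proof of Theorem~\ref{thm:rounding}(b). \qed

\section{An Efficient Implementation}\label{app:efficient}

We count arithmetic operations, evaluations of $p$, and draws of uniform random numbers.

\begin{lem}
Fix a curve from Lemma~\ref{lem:curve} and $\eps\in(0,1)$. The algorithms of Theorem~\ref{thm:rounding} can be implemented with ratio $\Gamma-\eps$, in time polynomial in $\sum_vb_v$ and $1/\eps$.
\end{lem}

\begin{proof}
Consider the $i$th vertex processed (the $i$th half, for general graphs). Let $b$ be the capacity of the corresponding vertex of $G$, and let $N$ be the total capacity that has arrived. Set $\delta_i:=\eps/\big(4i^2b(b+1)\big)$. We look for $\mu\in[0,b/(b+1)]$ such that
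\begin{equation}\label{eq:approx}
|s(\mu)|\le\delta_i,\qquad\text{or}\qquad \mu=0\ \text{ and }\ s(0)\ge-\delta_i ,
\end{equation}
where $s(\cdot)$ is the surplus given the multipliers already chosen.

We first show that $s$ is Lipschitz. By the proof of Lemma~\ref{lem:curve}, the derivative $p'=\pi'/\rho'$ is at least a constant $c_0>0$ on $(\sigma,1]$. So an offer lies in a given interval of length $\Delta$ with probability at most $N\Delta/c_0$. Changing $\mu$ by $\Delta$ affects the $j$th term of $s$ only if $Q_j$ lies in an interval of length at most $\Delta$ determined by $P_j$. Each term has absolute value at most one. Hence $s$ is $(2N/c_0)$-Lipschitz.

Take a grid on $[0,b/(b+1)]$ that contains $0$ and on which $s$ varies by at most $\delta_i/3$ between neighboring points. Estimate $s$ on this grid by simulating the algorithm with fresh randomness. By Hoeffding's inequality, polynomially many simulations make all estimates accurate to within $\delta_i/3$, except with probability $\eps/(4i^2)$. If the estimate at $0$ is at least $-2\delta_i/3$, choose $\mu=0$. Otherwise choose a grid point whose estimate has absolute value at most $2\delta_i/3$, or $\mu=0$ if there is none. When the estimates are accurate, such a point exists, because $s(0)<0$ and $s$ has a root by Lemma~\ref{lem:calibrate}. The chosen $\mu$ then satisfies~\eqref{eq:approx}.

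With probability at least $1-\eps/2$, all multipliers satisfy~\eqref{eq:approx}. They are independent of the actual ranks and coins, so we may condition on them. Inequality~\eqref{eq:lagrange} and Lemma~\ref{lem:seller} hold for any fixed multipliers in $[0,1)$. By~\eqref{eq:approx}, the dual value of the $i$th vertex is at least $\Gamma-\E[h(T)]-b\delta_i$ when it is the later endpoint of an edge. It is at least $\E[h(T)]-\delta_i$ when it is the earlier endpoint. It is also at least $\gamma\ge0$.

Adding $(b+1)\delta_i$ to the dual value of the $i$th vertex restores every constraint. The total cost is at most $\sum_i\eps/(4i^2)\le\eps/2$. Since $\LP\ge1$ whenever the graph has an edge, the competitive ratio is at least $(1-\eps/2)(\Gamma-\eps/2)\ge\Gamma-\eps$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BNW23} N.~Buchbinder, J.~Naor, and D.~Wajc. Lossless online rounding for online bipartite matching (despite its impossibility). \emph{SODA}, 2023. arXiv:2106.04863.
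\bibitem{Cheng26} Y.~Cheng. Achieving $1-1/e$ in online matching with unit-capacity reusable resources. arXiv:2611.40846, 2026.
\bibitem{DJK13} N.~R. Devanur, K.~Jain, and R.~D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. \emph{SODA}, 2013.
\bibitem{EFFS21} A.~Eden, M.~Feldman, A.~Fiat, and K.~Segal. An economics-based analysis of RANKING for online bipartite matching. \emph{SOSA}, 2021.
\bibitem{FH26} A.~Farhadi and M.~Hajiaghayi. A 0.6-competitive algorithm for edge-weighted online bipartite matching with free disposal. arXiv:2611.06896, 2026.
\bibitem{GKMSW19} B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson, and D.~Wajc. Online matching with general arrivals. \emph{FOCS}, 2019.
\bibitem{HLRV26} D.~G. Harris, G.~Z. Li, N.~Raju, and R.~Valieva. The Dirichlet mechanism for rounding with strong negative correlation, with applications. arXiv:2605.25078, 2026.
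\bibitem{HKTWZZ20} Z.~Huang, N.~Kang, Z.~G. Tang, X.~Wu, Y.~Zhang, and X.~Zhu. Fully online matching. \emph{Journal of the ACM}, 67(3), 2020.
\bibitem{HTWZ20} Z.~Huang, Z.~G. Tang, X.~Wu, and Y.~Zhang. Fully online matching II: Beating ranking and water-filling. \emph{FOCS}, 2020.
\bibitem{KP00} B.~Kalyanasundaram and K.~R. Pruhs. An optimal deterministic algorithm for online $b$-matching. \emph{Theoretical Computer Science}, 233:319--325, 2000.
\bibitem{KVV90} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. \emph{STOC}, 1990.
\bibitem{NSW25} J.~Naor, A.~Srinivasan, and D.~Wajc. Online dependent rounding schemes for bipartite matchings, with applications. \emph{SODA}, 2025.
\bibitem{PZ26} D.~Panigrahi and I.~Zhang. The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$. arXiv:2610.41136, 2026.
\bibitem{PS26} K.~Pashkovich and T.~Snow. Online algorithm for fractional matchings with edge arrivals in graphs of maximum degree three. arXiv:2602.07355, 2026.
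\bibitem{Tang26} Z.~G. Tang. Optimal competitive ratio of two-sided online bipartite matching. arXiv:2602.18049, 2026.
\bibitem{TZ24} Z.~G. Tang and Y.~Zhang. Improved bounds for fractional online matching problems. \emph{EC}, 2024.
\bibitem{WW15} Y.~Wang and S.~C.-w. Wong. Two-sided online bipartite matching and vertex cover: Beating the greedy algorithm. \emph{ICALP}, 2015.
\end{thebibliography}
\end{document}
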